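\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the Exact Separation and Local Distribution of Minimal Riesz Energy Points on Rough Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s>0$ and $p-2\le s<p$, and let $A\subset\RR^p$ be a compact set satisfying the capacity density condition. Let $r_N(x)$ be the radius at which the ball about $x$ acquires equilibrium measure $1/N$. We show that this function governs every minimal Riesz $s$-energy configuration of $N$ points on $A$. It gives the distribution of the nearest-neighbor distances up to constant factors, the scale at which the points can be matched with the equilibrium measure, and the exact order of the second term of the minimal energy. No smoothness, rectifiability, or doubling property is assumed.
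\end{abstract}

\section{Introduction.}

Let $A$ be an infinite compact set in $\RR^p$ $(p\ge2)$, and let $s>0$. For a set $\omega_N=\{x_1,\dots,x_N\}$ of $N\ge2$ distinct points, put
$$E_s(\omega_N):=\sum_{i\ne j}\frac1{|x_i-x_j|^s},\qquad {\cal E}_s(A,N):=\min_{\omega_N\subset A}E_s(\omega_N).$$
A set attaining the minimum is a {\bf minimal $s$-energy configuration}. In the Newtonian case $s=p-2$, its points are the Fekete points of $A$. We write
$$\delta_j:=\min_{i:i\ne j}|x_i-x_j|,\qquad \delta(\omega_N):=\min_j\delta_j .$$
If $A$ has positive $s$-capacity, then ${\cal E}_s(A,N)/N^2$ tends to the energy $V$ of the equilibrium measure $\mu$ of $A$, and minimal configurations have limit distribution $\mu$; see \cite{landkof}. These facts say nothing about the distances between neighboring points.

The spacing has been studied mostly on smooth $d$-dimensional sets, where one asks whether the points are ``well-separated'', that is, whether
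\begin{equation}\label{well}
\delta(\omega_N)\ge cN^{-1/d}.
\end{equation}
Dahlberg \cite{dahlberg} proved (\ref{well}) for Fekete points on closed hypersurfaces with H\"older continuous normal. On the sphere $S^d$, it was proved by Kuijlaars, Saff, and Sun \cite{kss} for $d-1\le s<d$, and the range was enlarged to $d-2\le s<d$ in \cite{ds} and \cite{bds}. Hardin, Reznikov, Saff, and Volberg \cite{hrsv} treated smooth closed hypersurfaces, and points of a solid body away from its boundary. They deduced separation from an upper regularity bound for $\mu$, which they proved under a smoothness assumption.

The difference $VN^2-{\cal E}_s(A,N)$ has order $N^{1+s/d}$ on $S^d$ by work of Wagner \cite{wagner} and of Kuijlaars and Saff \cite{ks}; see \cite{km} and \cite{bghm} for other smooth sets. Equidistribution at the microscopic scale is known for Coulomb and Riesz gases with a regular equilibrium density \cite{rns}, \cite{prn}. For nonsmooth sets there are one-sided estimates, such as those of Damelin and Maymeskul \cite{dm} and of Pritsker \cite{pritsker}. On such sets no single length scale can be expected. The density of $\mu$ is unbounded already on a cube, and on a fractal $\mu$ may be singular with respect to Hausdorff measure.

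In this paper, we determine the spacing without any smoothness, for $s>0$ and $p-2\le s<p$. We assume only the capacity density condition (\ref{fat}), which holds for all polyhedra, all Lipschitz bodies, and all Ahlfors regular sets of dimension greater than $s$. Let $r_N(x)$ be the least $r$ for which the closed ball of radius $r$ about $x$ has $\mu$-measure at least $1/N$. We prove that $\delta_j\ge c\,r_N(x_j)$ for every $j$, and that
\begin{equation}\label{distr}
cN\mu\{r_N\le ct\}\ \le\ \#\{j:\delta_j\le t\}\ \le\ CN\mu\{r_N\le Ct\},\qquad t>0 .
\end{equation}
In particular, $\delta(\omega_N)$ has the exact order $\min_Ar_N$ (Theorem~\ref{sep}). We show that $\mu$ can be shared equally among the points so that, apart from a mass $O(K^{-c})$, each $y$ goes to a point within distance $Kr_N(y)$ (Theorem~\ref{match}). We also show (Theorem~\ref{energy}) that
\begin{equation}\label{second}
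cN\int r_N^{-s}\,d\mu\ \le\ VN^2-{\cal E}_s(A,N)\ \le\ CN\int r_N^{-s}\,d\mu .
\end{equation}
It follows that on an Ahlfors $d$-regular set, (\ref{well}) holds if and only if $\mu$ has a bounded density, while the second term has order $N^{1+s/d}$ if and only if $\mu$ has a density in $L^{1+s/d}$. For Fekete points, the latter is true on every closed Lipschitz surface and false on every purely unrectifiable regular set of codimension one.

The lower bound for $\delta_j$ is an adaptation of known arguments. It uses the principle of domination as in \cite{kss} and \cite{hrsv}, and it is related to the planar estimates of K\"ovari and Pommerenke \cite{kp}. The main new step is to show that there are \emph{enough} points at small scales. Where $\mu$ is concentrated, the discrete potential differs greatly from the continuous one, and this error spreads to the rest of $A$. We control its effect by a comparison of masses (Lemma~\ref{compare}), which is a weighted form of the contraction property of Dirichlet forms due to Beurling and Deny. Section 2 fixes the notation and quotes the facts from potential theory that we need. Section 3 contains the results and their proofs.

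\section{Notation and terminology.}

Throughout, $s>0$, $p-2\le s<p$, $\alpha:=p-s\in(0,2]$, and $k(x):=|x|^{-s}$. Balls $B(x,r)$ are closed. For measures $\sigma$ and $\lambda$ we write
$$U^\sigma:=k*\sigma,\qquad I(\sigma,\lambda):=\int U^\sigma d\lambda,\qquad I(\sigma):=I(\sigma,\sigma).$$
The equilibrium measure of a compact set $Z$ minimizes $I$ among probability measures on $Z$, and $\capa Z$ is the reciprocal of the minimum. Thus $V=I(\mu)=1/\capa A$. Let $\Delta$ be the diameter of $A$. We assume that, for some $a>0$,
\begin{equation}\label{fat}
\capa\big(A\cap B(x,r)\big)\ge a\,r^s,\qquad x\in A,\quad 0<r\le\Delta .
\end{equation}
This is the {\bf capacity density condition}; see \cite{ancona}, \cite{lewis}. The set $A$ is {\bf Ahlfors $d$-regular} if the Hausdorff measure ${\cal H}^d(A\cap B(x,r))$ is comparable to $r^d$ for these $x$ and $r$. When $d>s$, this implies (\ref{fat}), because normalized Hausdorff measure on $A\cap B(x,r)$ has energy $O(r^{-s})$.

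For real $n\ge1$ and $x\in\RR^p$, define
$$r_n(x):=\min\{r:\ n\,\mu(B(x,r))\ge1\},\qquad \rho_n:=\min_{x\in A}r_n(x).$$
The function $r_n$ is $1$-Lipschitz, and $\dist(x,A)\le r_n(x)\le\dist(x,A)+\Delta$.

The following facts can be found in Chapters I, II, and VI of Landkof \cite{landkof}; for the last one see also \cite{fot}.

\begin{itemize}
\item[(P1)] If $\capa Z>0$ and $\lambda$ is the equilibrium measure of $Z$, then $U^\lambda\le1/\capa Z$ on $\RR^p$. Equality holds on $Z$ outside a set that is null for every measure of finite energy.
\item[(P2)] If the potential of a compactly supported positive measure is finite and continuous as a function on the support, then it is continuous on $\RR^p$.
\item[(P3)] (Principle of domination.) Let $\lambda$ and $\sigma$ be positive measures with $I(\lambda)<\infty$. If $U^\lambda\le U^\sigma$ holds $\lambda$-almost everywhere, then it holds on $\RR^p$.
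\item[(P4)] Let $Q(u,v):=\int\nabla u\cdot\nabla v\,dx$ if $\alpha=2$, and
$$Q(u,v):=\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{p+\alpha}}\,dx\,dy\quad\text{if }\alpha<2.$$
Let ${\cal W}$ be the space of $u\in L^{2p/s}(\RR^p)$ with $Q(u,u)<\infty$. If $\sigma$ is a difference of positive measures of finite energy, then $I(\sigma)\ge0$, $U^\sigma\in{\cal W}$, and $\int u\,d\sigma=c_{p,s}Q(U^\sigma,u)$ for all bounded continuous $u\in{\cal W}$, where $c_{p,s}>0$.
\end{itemize}
By (P1), $\mu(B(x,r))\le Vr^s$, so that $r_n\ge(nV)^{-1/s}$.

We also need a mean value kernel. For $\alpha=2$, let $\varepsilon_t$ be normalized surface measure on the sphere $|u|=t$. For $\alpha<2$, let $\varepsilon_t$ be M.~Riesz's probability measure, whose density is a constant multiple of $t^\alpha(|u|^2-t^2)^{-\alpha/2}|u|^{-p}$ on $|u|>t$. In both cases $U^{\varepsilon_t}\le k$, with equality for $|x|\ge t$; see \cite[Chapter I]{landkof}. Let $\kappa$ be the density of the probability measure $\int_0^1\varepsilon_t\,p\,t^{p-1}dt$. For $\alpha=2$, it is the normalized indicator function of $B(0,1)$. For $\alpha<2$, it is constant on $B(0,1)$ and comparable to $(1+|u|)^{-p-\alpha}$ on $\RR^p$. Put
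$$\kappa_r(u):=r^{-p}\kappa(u/r),\qquad \varphi_r:=k-k*\kappa_r .$$
With constants depending only on $p$ and $s$, we have $\kappa_r\ge cr^{-p}$ on $B(0,r)$, and
\begin{equation}\label{kappa}
\kappa_r(x-y)\le C\kappa_{2r}(z-y)\ \text{ if }|x-z|\le r,\qquad \int_{|u|>Kr}\kappa_r\le CK^{-\alpha}\ \text{ if }K\ge1 .
\end{equation}
The function $\varphi_r$ vanishes outside $B(0,r)$, and $0\le\varphi_r\le k$. Since $k*\kappa_r\le C_0r^{-s}$, we can fix $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
\varphi_r(x)\ge\tfrac12|x|^{-s},\qquad |x|\le\theta r .
\end{equation}
Finally, let $g:=V-U^\mu\ge0$ and $G(x,r):=\mu*\varphi_r(x)$. Then
\begin{equation}\label{mean}
g*\kappa_r(x)=g(x)+G(x,r).
\end{equation}

\section{Main Results and Proofs.}

The letters $c$ and $C$ stand for positive constants that may change from line to line. Up to and including Theorem~\ref{energy}, all constants depend only on $p$, $s$, and $a$. We fix a minimal $s$-energy configuration $\omega_N=\{x_1,\dots,x_N\}$ on $A$, and let $\nu$ be its counting measure, of total mass $N$. By an $R$-net of a set we mean a maximal subset whose mutual distances exceed $R$.

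The first lemma is a form of the boundary H\"older estimate, which is familiar for $\alpha=2$; see \cite{ancona}. We give a proof for all $\alpha$.

\begin{lemma}\label{growth}
The function $g$ is continuous and vanishes on $A$. There is a constant $\beta>s$ such that, for $x\in A$ and $0<r\le R\le\Delta$,
\begin{align}
G(x,r)&\le Cr^{-s}\mu(B(x,3r)),\label{Gbound}\\
\mu(B(x,r))&\le C(r/R)^\beta\mu(B(x,R)).\label{decay}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda$ be the equilibrium measure of $A\cap B(x,r)$. By (P1) and (\ref{fat}), $U^\lambda\le a^{-1}r^{-s}$, and $g=0$ holds $\lambda$-almost everywhere. Hence (\ref{kappa}) and (\ref{mean}) give
\begin{align*}
g(x)+G(x,r)&\le C\int g*\kappa_{2r}\,d\lambda=C\int G(z,2r)\,d\lambda(z)\\
&\le C\int_{B(x,3r)}U^\lambda d\mu\le Cr^{-s}\mu(B(x,3r)).
\end{align*}
This proves (\ref{Gbound}). As $U^\mu(x)<\infty$, the right side tends to $0$ with $r$. Thus $g(x)=0$, and $g$ is continuous by (P2).

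The function $k*\kappa_1$ has a positive lower bound on $B(0,3)$, and $k*\kappa_b\le C_0b^{-s}$. For a large constant $b>1$, we therefore have $\varphi_{br}-\varphi_r\ge cr^{-s}$ on $B(0,3r)$. Elsewhere this difference is nonnegative, because $\varphi_r=0$. So
$$G(x,br)-G(x,r)\ge cr^{-s}\mu(B(x,3r))\ge cG(x,r),$$
that is, $G(x,r)\le b^{-\gamma}G(x,br)$ for a constant $\gamma>0$. In proving (\ref{decay}) we may assume $R\ge3r/\theta$. Let $j$ be the largest integer with $b^jr/\theta\le R/3$. By (\ref{theta}) and (\ref{Gbound}),
$$\frac{\mu(B(x,r))}{r^s}\le2G(x,r/\theta)\le2b^{-j\gamma}G(x,b^jr/\theta)\le C\Big(\frac rR\Big)^\gamma\frac{\mu(B(x,R))}{R^s}.$$
This is (\ref{decay}) with $\beta=s+\gamma$.
\end{proof}

Taking $r=r_n(x)$ in (\ref{decay}), we obtain a constant $C_1\ge1$ such that
\begin{equation}\label{mass}
n\,\mu(B(x,R))\ge\Big(\frac R{C_1r_n(x)}\Big)^\beta,\qquad x\in A,\quad r_n(x)\le R\le4\Delta .
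\end{equation}

We now turn to the discrete potentials. Put $U_j(x):=\sum_{i:i\ne j}k(x-x_i)$, $m_j:=\min_AU_j$, $m:=\min_AU^\nu$, and
$$F:=U^\nu-m+Ng,\qquad F_j:=U_j-m_j+Ng .$$

\begin{lemma}\label{dom}
On $\RR^p$ we have $F_j\ge0$ and $0\le F\le F_j+k(\cdot-x_j)$. Moreover, for $0<r\le\Delta$,
\begin{equation}\label{jensen}
F_j*\kappa_r(x_j)+\sum_{i:i\ne j}\varphi_r(x_j-x_i)=NG(x_j,r)\le Cr^{-s}N\mu(B(x_j,3r)).
\end{equation}
\end{lemma}

\begin{proof}
On $A$ we have $U^\nu\ge m=(m/V)U^\mu$. By (P3), $U^\nu\ge m-(m/V)g$ everywhere. Since $m\le\int U^\nu d\mu=NV$, it follows that $F\ge0$. The same argument gives $F_j\ge0$, and the upper bound for $F$ follows from $m\ge m_j$.

Moving $x_j$ to another point of $A$ cannot lower the energy, so $U_j(x_j)=m_j$. Together with (\ref{mean}) and $g(x_j)=0$, this gives the identity in (\ref{jensen}). The inequality is (\ref{Gbound}).
\end{proof}

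\begin{lemma}\label{upper}
We have $\delta_j\ge c\,r_N(x_j)$ for every $j$, and
\begin{equation}\label{count}
\#\{j:r_N(x_j)\le t\}\le CN\mu\{r_N\le4t\},\qquad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $r=r_N(x_j)/4$ in (\ref{jensen}). The right side is then at most $Cr^{-s}$. By (\ref{theta}), either $\delta_j>\theta r$ or $\delta_j^{-s}\le Cr^{-s}$, which proves the first assertion.

For the second we may assume $t\le\Delta$. Let $Y$ be a $\theta t$-net of $\{x_j:r_N(x_j)\le t\}$. For $y\in Y$ we have $N\mu(B(y,t))\ge1$. Hence (\ref{jensen}) and (\ref{theta}) show that $B(y,\theta t)$ contains at most $CN\mu(B(y,3t))$ points of $\omega_N$. The balls $B(y,3t)$ have bounded overlap, and $r_N\le4t$ on each of them. Summing over $Y$ gives (\ref{count}).
\end{proof}

The next lemma is the source of our lower bounds for numbers of points. Let $\Theta(u):=\min(1,\max(0,u))$.

\begin{lemma}\label{compare}
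Let $\sigma_1$ and $\sigma_2$ be positive measures with the same finite mass and with bounded continuous potentials. Let $H$ differ from $U^{\sigma_1}-U^{\sigma_2}$ by a constant. Let $\psi>0$ and $0\le\chi\le1$ be Lipschitz functions that are constant outside a compact set. Suppose that a Borel set $W$ and a positive continuous function $\ell$ satisfy
\begin{equation}\label{slow}
|\chi(x)-\chi(y)|+1-\frac{\psi(y)}{\psi(x)}\le C\,{\bf 1}_W(x)\min\Big(1,\frac{|x-y|}{\ell(x)}\Big)
\end{equation}
whenever $\psi(x)\ge\psi(y)$. Then $v:=\Theta(\chi+H/\psi)$ satisfies
$$\int v\,d\sigma_2\le\int v\,d\sigma_1+C\int_W\psi\,\ell^{-\alpha}dx .$$
\end{lemma}

\begin{proof}
For $x,y\in\RR^p$, put $\Psi:=\max(\psi(x),\psi(y))$ and
$$e:=|\chi(x)-\chi(y)|+|\psi(x)-\psi(y)|/\Psi .$$
We claim that
\begin{equation}\label{pointwise}
(H(x)-H(y))(v(x)-v(y))\ge-\Psi e^2/4 .
\end{equation}
By symmetry, we need only consider the case where $H(x)>H(y)$ and $w:=v(y)-v(x)>0$. Let $q:=v-\chi$, so that $|q|\le1$. Since $v(x)<1$ and $v(y)>0$, we have $H(x)\le\psi(x)q(x)$ and $H(y)\ge\psi(y)q(y)$. Therefore
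$$H(x)-H(y)\le\Psi\,(q(x)-q(y))+|\psi(x)-\psi(y)|\le\Psi\,(e-w).$$
As $w(e-w)\le e^2/4$, the claim follows.

If $\alpha<2$, then (\ref{pointwise}) and (\ref{slow}) give
$$Q(H,v)\ge-C\int_W\psi(x)\int_{\RR^p}\min\Big(1,\frac{|u|^2}{\ell(x)^2}\Big)\frac{du}{|u|^{p+\alpha}}\,dx\ge-C\int_W\psi\,\ell^{-\alpha}dx .$$
If $\alpha=2$, we take for $y-x$ a vector of length $\epsilon$ in a coordinate direction, integrate (\ref{pointwise}) in $x$, divide by $\epsilon^2$, and let $\epsilon\to0$. Summing over the directions gives the same bound.

The function $v$ is bounded and continuous, and it differs by a constant from an element of ${\cal W}$. Since $\sigma_1-\sigma_2$ has total mass zero, (P4) gives $\int v\,d(\sigma_1-\sigma_2)=c_{p,s}Q(H,v)$.
\end{proof}

\begin{lemma}\label{lower}
There are constants $\Lambda,L\ge1$ with the following property. Let $0<t\le R$, and let $Y\subset A$ be a finite set with
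$$N\mu(B(y,R))\ge\Lambda(R/t)^s,\qquad y\in Y .$$
Put $S:=\bigcup_{y\in Y}B(y,R)$. Then at least $cN\mu(S)$ indices $j$ satisfy
\begin{equation}\label{alt}
r_N(x_j)\le6t\qquad\text{or}\qquad\dist(x_j,Y)\le LR .
\end{equation}
\end{lemma}

\begin{proof}
Let $T:=4R/\theta$ and $L:=4/\theta+3$. Let $\eta$ be the uniform probability density on $B(0,t)$, and let $\mu_S$ be the restriction of $\mu$ to $S$. Consider the measures
$$\sigma_1:=\nu*\eta,\qquad\sigma_2:=N(\mu-\mu_S+\mu_S*\kappa_T)*\eta .$$
Both have mass $N$ and bounded density, and
$$H:=U^{\sigma_1}-U^{\sigma_2}+NV-m=(F+N\mu_S*\varphi_T)*\eta .$$

Suppose that $j$ does not satisfy (\ref{alt}), and let $x\in B(x_j,t)$. Then $\mu_S*\varphi_T$ vanishes on $B(x,t)$. Also $\eta(x-\cdot)\le C\kappa_{2t}(x_j-\cdot)$ and $N\mu(B(x_j,6t))<1$. Lemma~\ref{dom} thus gives
$$H(x)\le CF_j*\kappa_{2t}(x_j)+k*\eta(x-x_j)\le C_2t^{-s}=:h,$$
where $C_2$ does not depend on $\Lambda$.

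On the other hand, let $y\in Y$. By (\ref{theta}), on $B(y,3R)$ we have
$$N\mu_S*\varphi_T\ge\tfrac12(4R)^{-s}N\mu(B(y,R))\ge\tfrac124^{-s}\Lambda t^{-s}.$$
We choose $\Lambda$ so that this is at least $2h$. Since $F\ge0$ and $t\le R$, we get $H\ge2h$ on $S':=\bigcup_{y\in Y}B(y,2R)$.

For $u\in B(y,R)$, the density $\kappa_T(\cdot-u)$ has mass at least $c$ in $B(y,R)$. Hence $\sigma_2(S')\ge cN\mu(S)$. We now apply Lemma~\ref{compare} to $H-h$, with $\psi=h$, $\chi=0$, and $W=\emptyset$. The function $v$ equals $1$ on $S'$, and it vanishes on $B(x_j,t)$ unless $j$ satisfies (\ref{alt}). So the number of indices satisfying (\ref{alt}) is at least
$$\int v\,d\sigma_1\ge\int v\,d\sigma_2\ge cN\mu(S).\qedhere$$
\end{proof}

Our last lemma will bound the error term in Lemma~\ref{compare} when $\psi$ is not constant.

\begin{lemma}\label{whitney}
For every real $n\ge1$, we have $\displaystyle\int_{\{r_n<2\Delta\}}r_n(x)^{-p}\,dx\le Cn$.
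\end{lemma}

\begin{proof}
Let $W_R:=\{r_n\le R\}$, with Lebesgue measure $|W_R|$. The integral is at most $C\int_0^{4\Delta}|W_R|R^{-p-1}dR$. Fix $R$, and put
$$w(x):=n\int e^{-|x-y|/R}d\mu(y),\qquad P(y,R):=\max\big(1,n\mu(B(y,R))\big).$$
For $x\in W_R$ and $y\in A$, we have both $w(x)\ge e^{-1}$ and $w(x)\ge e^{-1-|x-y|/R}P(y,R)$. Taking the geometric mean, we get
$$w(x)\ge e^{-1-|x-y|/(2R)}P(y,R)^{1/2}.$$
Moreover $|x-y|\ge r_n(y)-R$. Therefore
$$|W_R|=n\int\!\!\int_{W_R}\frac{e^{-|x-y|/R}}{w(x)}\,dx\,d\mu(y)\le CnR^p\int\frac{e^{-r_n(y)/(4R)}}{P(y,R)^{1/2}}\,d\mu(y).$$
For each $y\in A$, the integral of the last integrand against $dR/R$ over $(0,4\Delta)$ is at most $C$. This follows from the exponential factor when $R\le r_n(y)$, and from (\ref{mass}) when $R\ge r_n(y)$.
\end{proof}

\begin{theorem}\label{sep}
Let $s>0$ and $p-2\le s<p$, and let $A$ satisfy {\rm(\ref{fat})}. Every minimal $s$-energy configuration on $A$ satisfies $\delta_j\ge c\,r_N(x_j)$ for all $j$, and
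$$cN\mu\{r_N\le ct\}\le\#\{j:\delta_j\le t\}\le CN\mu\{r_N\le Ct\},\qquad t>0 .$$
In particular, $c\rho_N\le\delta(\omega_N)\le C\rho_N$.
\end{theorem}

\begin{proof}
Lemma~\ref{upper} gives the bound for $\delta_j$ and the upper bound for the count. For the lower bound, let $\tau>0$ and $Z:=\{y\in A:r_N(y)\le\tau\}$. We will show that, for a large constant $K\ge2$,
\begin{equation}\label{goal}
\#\{j:\delta_j\le K\tau\}\ge cN\mu(Z).
\end{equation}
We may assume that $Z\ne\emptyset$ and that $R:=K\tau\le\Delta$. Let $Y$ be an $R$-net of $Z$, and let $S:=\bigcup_{y\in Y}B(y,R)\supset Z$. The balls $B(y,R/2)$ are disjoint, and $N\mu(B(y,R/2))\ge cK^\beta$ by (\ref{mass}). Hence
$$\#Y\le CK^{-\beta}N\mu(S).$$
Since $\beta>s$, the hypothesis of Lemma~\ref{lower} holds with $t=\tau/6$ when $K$ is large. A point with $r_N(x_j)\le6t$ belongs to $Z$, and so it lies within distance $R$ of $Y$. Thus the balls $B(y,LR)$ together contain at least $cN\mu(S)$ points of $\omega_N$, with $c$ independent of $K$.

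Each of these balls contains at most $(2L+1)^p$ points with $\delta_j>R$. Such points therefore number at most $CK^{-\beta}N\mu(S)$ in all. For large $K$ this is at most half of the points just found, and (\ref{goal}) follows.

Finally, if $r_N(x)=\rho_N$, then $r_N\le2\rho_N$ on $B(x,\rho_N)$, and this ball has positive measure. So (\ref{goal}) with $\tau=2\rho_N$ gives $\delta(\omega_N)\le2K\rho_N$.
\end{proof}

\begin{theorem}\label{match}
Under the assumptions of Theorem~\ref{sep}, for every $K\ge1$ there are probability measures $\pi_1,\dots,\pi_N$ on $A$ such that
$$\mu=\frac1N\sum_{j=1}^N\pi_j\qquad\text{and}\qquad\frac1N\sum_{j=1}^N\pi_j\{y:|y-x_j|>Kr_N(y)\}\le CK^{-c}.$$
\end{theorem}

\begin{proof}
For a nonempty Borel set $S\subset A$, let $J(S)$ be the set of indices $j$ such that $|y-x_j|\le Kr_N(y)$ for some $y\in S$. It suffices to prove that
\begin{equation}\label{hall}
\mu(S)\le N^{-1}\#J(S)+CK^{-c}.
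\end{equation}
Indeed, divide $A$ into finitely many Borel classes according to the value of $J(\{y\})$. By (\ref{hall}) and the max-flow min-cut theorem, all of $\mu$ except a mass $CK^{-c}$ can be assigned so that $y$ goes only to indices in $J(\{y\})$ and no index receives more than $1/N$. The remaining mass is used to fill each index up to $1/N$.

We may assume $K\ge C_1$. Put $M:=(K/C_1)^\beta$. If $M>N$, then (\ref{mass}) with $R=\Delta$ gives $Kr_N>\Delta$ on $A$, and (\ref{hall}) is trivial. So let $1\le M\le N$, and put $\ell:=r_{N/M}$. By (\ref{mass}), $\ell\le Kr_N$ on $A$. With a number $h>0$ to be chosen, define
$$\chi(x):=\sup_{z\in S}\Big(1-\frac{|x-z|}{\ell(z)}\Big)_+,\qquad\psi:=h\min(\ell,2\Delta)^{-s},\qquad W:=\{\ell<2\Delta\}.$$
Then $\chi=1$ on $S$, and $\chi(x_j)=0$ for $j\notin J(S)$. If $z\in S$ and $|x-z|<\ell(z)$, then $\ell(x)<2\ell(z)\le2\Delta$. It follows that $\chi=0$ outside $W$, and that
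\begin{equation}\label{lip}
|\chi(x)-\chi(y)|\le\frac{2|x-y|}{\min(\ell(x),\ell(y))}.
\end{equation}
Since $\ell$ is $1$-Lipschitz and $\psi$ takes its minimum exactly on the complement of $W$, condition (\ref{slow}) holds.

Let $\tau:=M^{-1/\beta}/6$ and $t_j:=\tau\ell(x_j)$. By (\ref{decay}),
$$N\mu(B(x_j,3t_j))\le CM^{-1}N\mu(B(x_j,\ell(x_j)/2))\le C .$$
Lemma~\ref{dom} then gives
\begin{equation}\label{small}
NG(x_j,t_j)\le Ct_j^{-s},\qquad F*\kappa_{t_j}(x_j)\le Ct_j^{-s}.
\end{equation}
Let $\sigma_1$ have the density $\sum_j\kappa_{t_j}(\cdot-x_j)$, let $\sigma_2:=N\mu$, and put
$$H:=U^{\sigma_1}-U^{\sigma_2}+NV-m=F-\sum_j\varphi_{t_j}(\cdot-x_j).$$
Since $F\ge0$, the function $v=\Theta(\chi+H/\psi)$ satisfies
\begin{equation}\label{sandwich}
\chi-\psi^{-1}\sum_j\varphi_{t_j}(\cdot-x_j)\ \le\ v\ \le\ \chi+\psi^{-1}F .
\end{equation}

On the ball $B_j:=B(x_j,\sqrt\tau\,\ell(x_j))$, which contains $B(x_j,t_j)$, the ratio $\ell/\ell(x_j)$ lies between $1/2$ and $3/2$. Thus $\psi\ge ch\tau^st_j^{-s}$ on $B_j$, and $\chi\le\chi(x_j)+4\sqrt\tau$ there by (\ref{lip}). By (\ref{kappa}), the density $\kappa_{t_j}(\cdot-x_j)$ has mass at most $C\tau^{\alpha/2}$ outside $B_j$, where we use $v\le1$. From (\ref{small}) and (\ref{sandwich}) we now obtain
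\begin{align*}
\int v\,d\sigma_2&\ge N\mu(S)-CNh^{-1}\tau^{-s},\\
\int v\,d\sigma_1&\le\#J(S)+CN\big(\tau^{1/2}+\tau^{\alpha/2}+h^{-1}\tau^{-s}\big).
\end{align*}
By Lemma~\ref{whitney}, $\int_W\psi\ell^{-\alpha}dx=h\int_W\ell^{-p}dx\le ChN/M$. Lemma~\ref{compare} therefore yields
$$\mu(S)\le N^{-1}\#J(S)+C\big(\tau^{1/2}+\tau^{\alpha/2}+h^{-1}M^{s/\beta}+hM^{-1}\big).$$
With $h:=M^{(\beta+s)/(2\beta)}$, each of the last two terms equals $M^{-(\beta-s)/(2\beta)}$. This proves (\ref{hall}).
\end{proof}

For the energy we use two standard devices, the smearing of charges and the random choice of one point from each piece of an equal-mass partition; compare \cite{pritsker} and \cite{ks}. Here both are carried out at the variable scale $r_N$.

\begin{theorem}\label{energy}
Under the assumptions of Theorem~\ref{sep}, the inequalities {\rm(\ref{second})} hold for every $N\ge2$.
\end{theorem}

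\begin{proof}
Let $t_j:=r_N(x_j)/4$, and let $\lambda_j$ have the density $\kappa_{t_j}(\cdot-x_j)$. Then $I(\lambda_i,\lambda_j)\le k(x_i-x_j)$ for $i\ne j$, and $I(\lambda_j)\le C_0t_j^{-s}$. By (\ref{mean}) and (\ref{Gbound}),
$$I(\lambda_j,\mu)=V-G(x_j,t_j)\ge V-CN^{-1}t_j^{-s}.$$
Expanding the inequality $I(\sum_j\lambda_j-N\mu)\ge0$, we get
$$VN^2-{\cal E}_s(A,N)\le C\sum_jr_N(x_j)^{-s}\le CN\int r_N^{-s}d\mu .$$
The last step follows on integrating (\ref{count}) against $t^{-s-1}dt$.

For the opposite bound, we split $\mu$ into $N$ pieces, taking the smallest first. Let $\mu_1:=\mu$. Given $\mu_j$, let $R_j$ be the least radius of a ball centered on $A$ that has $\mu_j$-measure at least $1/N$. The least radius exists by compactness. Let $\zeta_j$ be the restriction of $\mu_j$ to such a ball, normalized to mass one, and put $\mu_{j+1}:=\mu_j-\zeta_j/N\ge0$. Then $0<R_1\le\dots\le R_N\le\Delta$ and $\sum_j\zeta_j=N\mu$. Choosing independent points with the laws $\zeta_j$ gives
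\begin{equation}\label{jitter}
{\cal E}_s(A,N)\le\sum_{i\ne j}I(\zeta_i,\zeta_j)=VN^2-\sum_jI(\zeta_j)\le VN^2-\sum_j(2R_j)^{-s}.
\end{equation}
We claim that, for a large constant $K$ and all $R>0$,
$$J:=\#\{j:R_j\le R\}\ge\tfrac12N\mu(Z),\qquad\text{where }Z:=\{y\in A:r_N(y)\le R/K\}.$$
We may assume $J<N$. Then $R<\Delta$, and $\mu_{J+1}(B(y,R))<1/N$ for all $y\in A$. If $Y$ is an $R$-net of $Z$, it follows that $\mu_{J+1}(Z)\le\#Y/N$. By (\ref{mass}), each of the disjoint balls $B(y,R/2)$, $y\in Y$, has $\mu$-measure at least $2/N$. It thus carries at least $1/N$ of the measure $\mu-\mu_{J+1}$, whose total mass is $J/N$. Hence $\#Y\le J$ and $\mu(Z)\le2J/N$, as claimed.

Integrating the claim against $R^{-s-1}dR$ gives $\sum_jR_j^{-s}\ge cN\int r_N^{-s}d\mu$. In view of (\ref{jitter}), this completes the proof.
\end{proof}

We record two consequences. From here on, constants may depend on $A$.

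\begin{corollary}\label{typical}
Under the assumptions of Theorem~\ref{sep}, suppose that $\mu$ has exact dimension $D$, that is, $\log\mu(B(y,r))/\log r\to D$ as $r\to0$ for $\mu$-almost every $y$. Then, for each $\epsilon>0$, all but $o(N)$ indices $j$ satisfy
$$N^{-1/D-\epsilon}\le\delta_j\le N^{-1/D+\epsilon}.$$
\end{corollary}

\begin{proof}
We have $r_N(y)=N^{-1/D+o(1)}$ for $\mu$-almost every $y$, so the lower bound follows from Theorem~\ref{sep}. Let $K=\log N$. By Theorem~\ref{match} and the Lipschitz property of $r_N$, all but $o(N)$ points satisfy $r_N(x_j)\le(K+1)N^{-1/D+\epsilon/2}$. The balls $B(x_j,\delta_j/3)$ are disjoint, so (\ref{mass}) shows that at most $CK^{-\beta}N$ points have $\delta_j>Kr_N(x_j)$.
\end{proof}

\begin{corollary}\label{regular}
Let $A$ be Ahlfors $d$-regular with $d>s$, and let $q:=1+s/d$. Let $f$ be the density of $\mu$ with respect to ${\cal H}^d|_A$, and put $\|f\|_q=\|f\|_\infty=\infty$ if $\mu$ is not absolutely continuous. Then, as $N\to\infty$, all limit points of
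$$N^{1/d}\delta(\omega_N)\qquad\text{and}\qquad N^{-q}\big(VN^2-{\cal E}_s(A,N)\big)$$
lie between constant multiples of $\|f\|_\infty^{-1/d}$ and of $\|f\|_q^q$, respectively. If $f$ is bounded above and below by positive constants, then every point of $A$ is within distance $CN^{-1/d}$ of $\omega_N$.
\end{corollary}

\begin{proof}
Consider the ratio $\mu(B(x,r))/{\cal H}^d(A\cap B(x,r))$ for $x\in A$, and let $f^*(x)$ be its supremum over $r>0$. For $\mu$-almost every $x$, we have $r_N(x)\to0$, and the ratio tends to $f(x)$ as $r\to0$. Here we set $f=\infty$ on the singular part; see \cite[Chapter 2]{mattila}. From
$$N\mu(B(x,r_N(x)/2))<1\le N\mu(B(x,r_N(x)))$$
we obtain $Nr_N(x)^d\ge c/f^*(x)$ on $A$, and $\limsup Nr_N(x)^d\le C/f(x)$ for $\mu$-almost every $x$.

The statement on $\delta(\omega_N)$ now follows from Theorem~\ref{sep}. For the energy we use Theorem~\ref{energy}. Fatou's lemma gives the lower bound. H\"older's inequality and the maximal theorem give $\int(f^*)^{s/d}d\mu\le C\|f\|_q^q$, and hence the upper bound.

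For the last assertion, note that $\rho_N$ is comparable to $N^{-1/d}$. Given $y\in A$, we take $Y=\{y\}$, $t=\rho_N/7$, and $R=K\rho_N$ in Lemma~\ref{lower}. Its hypothesis holds for a large constant $K$ and all large $N$, because $d>s$. The first alternative in (\ref{alt}) cannot occur, so $B(y,LR)$ meets $\omega_N$.
\end{proof}

For $A=S^d$ the density is constant, and we recover the theorem of \cite{kss}. For the flat unit disk in $\RR^3$ and $s=1$, the density is a multiple of $(1-|x|^2)^{-1/2}$. Theorems~\ref{sep} and \ref{energy} then show that the separation has exact order $N^{-2/3}$, while the second term of the energy keeps the order $N^{3/2}$.

More generally, let $p=d+1\ge3$ and $s=d-1$, so that $\mu$ is harmonic measure with pole at infinity and $q=2-1/d$. If $A$ is the boundary of a bounded Lipschitz domain, then $f\in L^2$ by another theorem of Dahlberg \cite{dahlberg77}. Hence $VN^2-{\cal E}_{d-1}(A,N)$ has exact order $N^{2-1/d}$ on every such surface. In the other direction, harmonic measure that is absolutely continuous with respect to ${\cal H}^d$ on a set of finite ${\cal H}^d$-measure is rectifiable on that set \cite{azzam}. On a purely unrectifiable $d$-regular set we therefore have
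$$N^{1/d}\delta(\omega_N)\to0,\qquad N^{1/d-2}\big(VN^2-{\cal E}_{d-1}(A,N)\big)\to\infty .$$

We have made no attempt to optimize the constants or the exponent in Theorem~\ref{match}. Our proofs do not cover the logarithmic energy, nor the range $s<p-2$, where the principle of domination and Lemma~\ref{compare} are unavailable.

\end{document}
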